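# A short proof of the tight regret bounds for fixed-price bilateral trade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Jin, Lu and Zhang proved that a globally budget-balanced mechanism with one-bit feedback can achieve regret $\widetilde O(T^{2/3})$ in bilateral trade with independent values. Their proof uses a recursive algorithm called fractal elimination. We replace it with one rule: choose a leaf of the dyadic tree optimistically, and sample its least-sampled ancestor. The error analysis then reduces to one algebraic identity. We also derive both of their main lower bounds from one short lemma.

## 1. Introduction

### The problem

In each of $T$ rounds, a seller and a buyer arrive with values $(S,B)\in[0,1]^2$, drawn afresh from a fixed unknown distribution. The values are *independent* if this distribution is a product, and *correlated* in general.

The mechanism knows $T$. It posts a price $p\in[0,1]$ to the seller and a price $q\in[0,1]$ to the buyer. Trade occurs if $S\le p$ and $B\ge q$. The expected gain from trade and the expected profit are

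$$\Gamma(p,q)=\mathbb E\big[(B-S)\mathbf 1\{S\le p,\,B\ge q\}\big],\qquad \Pi(p,q)=(q-p)\,\mathbb P(S\le p,\,B\ge q).$$

The benchmark and the regret are

$$\mathrm{OPT}=\sup_{p\le q}\Gamma(p,q)=\sup_x\Gamma(x,x),\qquad \mathrm{Reg}=\mathbb E\sum_{t=1}^T\big(\mathrm{OPT}-\Gamma(p_t,q_t)\big).$$

A mechanism is *globally budget balanced* (GBB) if its total profit is almost surely nonnegative. We consider three kinds of feedback, in increasing order of strength:

- *One-bit feedback* reveals whether trade occurred.
- *Two-bit feedback* reveals each trader's decision.
- *Semi feedback* reveals the seller's value and the buyer's decision. A symmetric variant exchanges the two roles.

Throughout, $T$ is sufficiently large.

**Theorem 1.** *For arbitrary independent values, there is a GBB mechanism with one-bit feedback and regret $O(T^{2/3}\log^{5/3}T)$. Its cumulative profit is nonnegative at all times.*

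**Theorem 2.** *Every mechanism with nonnegative expected total profit, and hence every GBB mechanism, has worst-case regret*

1. *$\Omega(T^{3/4})$ under two-bit feedback, for correlated values with density at most $5.5$;*
2. *$\Omega(T^{2/3})$ under semi feedback, for independent values with joint density at most $10$.*

Thus Theorem 1 is tight up to logarithms. Theorem 2(1) also applies to adversarial values, which include i.i.d. values as a special case.

### Previous results

Cesa-Bianchi et al. [5, 6] introduced the problem. They proved lower bounds of orders $T^{2/3}$ and $T^{3/4}$ for mechanisms that balance the budget in every round. Bernasconi et al. [4] introduced GBB and proved bounds of $\widetilde O(T^{3/4})$ and $\Omega(T^{5/7})$ for adversarial values.

Theorems 1 and 2 are the main results of Chen, Jin, Lu and Zhang [7]. Their regret estimates add up to the same $O(T^{2/3}\log^{5/3}T)$, and their density bounds are $224$ and $11$. I know of no other proof of Theorem 1.

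Lunghi, Castiglioni and Marchesi [10] independently obtained the $\Omega(T^{3/4})$ bound, as part of a trade-off between regret and budget violation. They use two copies of a gadget from [4]. The recent lower bounds of Ma, Song and Tong [11] build on the construction and proof in [7].

### What is new

The rates are not new. The contribution is the proofs.

**Upper bound.** The algorithm of [7] maintains shrinking candidate sets, data-dependent segments, two sampling schedules, and integral estimates passed down a recursion. Its analysis propagates errors through ratios and treats small denominators separately.

Our algorithm uses a fixed tree, one empirical mean per node, and one sampling rule. Identity (3) below replaces the error analysis for ratios. We also prove the profit-collection step, which [7] imports from [4].

**Lower bounds.** We handle the budget constraint with a Lagrange multiplier. For the uniform distribution on a parallelogram, the required inequality comes from $(W+d)(W-d)=W^2-d^2$. No discretization of prices, auxiliary balance condition, or separate smoothing of a discrete instance is needed.

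**Borrowed ideas.**

- Comparing trade probabilities across dyadic scales comes from [7].
- Decomposition (1) and scouting with random prices come from [5]. Jin [8] also uses the traders' utility as a surrogate objective.
- Saving before spending comes from [4], as does the logarithmic comparison of gain with profit (see also [3]).
- Optimistic indices are the standard method of [1].
- Our two perturbations follow the designs in [5] and [6].

### Standard tools

Besides Hoeffding's inequality, we use only the following textbook facts.

**Exp3** ([2]; [9, Theorem 11.1]). Suppose $k\ge2$ arms have rewards in $[0,1]$, i.i.d. over time, with means $r_i$ and largest mean $r$. The arms $i_t$ chosen by Exp3 satisfy

$$\mathbb E\sum_{t\le T}(r-r_{i_t})\le2\sqrt{Tk\ln k}.$$

**Relative entropy** (see [9, Chapters 14–15]). We have $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$ and $\mathrm{KL}(\mu\|\nu)\le\int(\mu-\nu)^2/\nu$. Applying a function to a sample cannot increase KL. The KL divergence between a mechanism's transcripts on two instances is the expected sum, under the first instance, of the one-round feedback divergences at the posted prices.

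## 2. Proof of Theorem 1

### 2.1 Offering an interval

Define

$$F(p)=\mathbb P(S\le p),\quad G(q)=\mathbb P(B\ge q),\quad A(p)=\mathbb E(p-S)_+,\quad D(q)=\mathbb E(B-q)_+.$$

Note that $0\le A\le F\le1$ and $0\le D\le G\le1$. By independence, the trade probability is $z(p,q)=F(p)G(q)$, and the traders' total expected utility is

$$U(p,q):=\Gamma(p,q)-\Pi(p,q)=A(p)G(q)+F(p)D(q).\tag{1}$$

This is nondecreasing in $p$ and nonincreasing in $q$.

Set

$$L=\big\lceil\tfrac13\log_2T\big\rceil,\quad K=2^L,\quad n=\big\lceil T^{2/3}L^{-1/3}\big\rceil,\quad \beta=(L+2)n+\frac TK,\quad w(N)=\sqrt{\frac{\ln T}{N}}.$$

The *nodes* are the closed dyadic intervals of lengths $2^{-1},\dots,2^{-L}$ inside the *root* $[0,1]$. There are fewer than $2K$ nodes, and **their lengths sum to $L$**. The *leaves* are the $K$ shortest nodes. The *ancestors* of a leaf are the $L$ nodes containing it, including itself.

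To *offer* $I=[a,b]$ means to post $(p,q)=(b,a)$. This loses at most $|I|$ in profit. Write $F(I),G(I),U(I)$, and so on, for the values at these prices.

Since $\Gamma(x,x)=U(x,x)$ and $U$ is monotone,

$$\mathrm{OPT}\le\max_{J\text{ leaf}}U(J),\qquad \Gamma(I)\ge U(J)-|I|\quad\text{whenever }I\supseteq J.\tag{2}$$

So every ancestor $I$ of a good leaf is itself good up to an error $|I|$.

Halving an interval changes only one price. This gives the following property.

> **(★)** At the root, $F=G=1$. Passing to a left half leaves $G$ unchanged and does not increase $F$. Passing to a right half leaves $F$ unchanged and does not increase $G$.

### 2.2 The mechanism

Run the following phases, stopping whenever the $T$ rounds are used up.

**Save.** Run Exp3 with one arm per node. Arm $[a,b]$ posts $(p,q)=(a,b)$, the reverse of an offer. Its reward is the realized profit. End this phase once the total profit reaches $\beta$.

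**Scout.** Let $\xi$ denote a fresh uniform point of $[0,1]$ in each round.

- Post $(\xi,0)$ for $n$ rounds. Let $\hat A(p)$ be the fraction of these rounds with a trade and $\xi\le p$.
- Post $(1,\xi)$ for $n$ rounds. Let $\hat D(q)$ be the fraction of these rounds with a trade and $\xi\ge q$.

**Learn.** To *sample* a node means to offer it and record the trade bit. Let $N_I$ be the current number of samples of $I$, and let $\hat z(I)$ be their mean. For a leaf $J$, let $M_J$ be the smallest $N_I$ among its ancestors.

First sample every node once. In each later round:

1. Choose a leaf $J$ maximizing the index $\bar U(J)+10L\,w(M_J)$, where $\bar U$ is defined below.
2. If $M_J<n$, sample a least-sampled ancestor of $J$. Otherwise, offer $J$ without recording the outcome.

**The estimate $\bar U$.** Start with $\bar z=\bar F=\bar G=1$ at the root and work downward. For a node $I$ with parent $I'$, put

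$$\bar z(I)=\min\{\bar z(I'),\ \hat z(I)+w(N_I)\}>0.$$

Set $\bar G(I)=\bar G(I')$ if $I$ is a left half, and $\bar F(I)=\bar F(I')$ if it is a right half. Determine the other factor from $\bar F(I)\bar G(I)=\bar z(I)$.

Because $\bar z(I)\le\bar z(I')$, the pair $(\bar F,\bar G)$ also satisfies (★). In particular, both factors lie in $(0,1]$. Finally, set

$$\bar U=\hat A\,\bar G+\bar F\,\hat D.$$

### 2.3 Budget balance

Saving never loses money, and the later phases start only with a balance of at least $\beta$. Scouting loses at most $2n$. Each node is sampled at most $n$ times, so sampling loses at most $n\sum_I|I|=nL$. The unrecorded leaf offers lose at most $T/K$.

These three bounds sum to $\beta$. The balance is therefore never negative, whatever the outcomes.

### 2.4 The cost of saving

**Lemma 3.** *The expected regret of the saving phase is $O\big(L\beta+L\sqrt{TK\ln K}\big)$.*

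*Proof.* Let $r$ be the largest expected profit of an arm, and fix a price $x$. At each of the $L$ levels, mark the rightmost node contained in $[0,x]$ and the leftmost node contained in $[x,1]$, where they exist.

Suppose $S\le x\le B$ and $B-S\ge4/K$. Choose $j\le L$ with

$$(B-S)/8<2^{-j}\le(B-S)/4.$$

One of $[S,x]$ and $[x,B]$ has length at least $2\cdot2^{-j}$, so it contains a marked node of length $2^{-j}$. That arm trades and earns more than $(B-S)/8$.

Hence, for all values, the gain at price $x$ is at most $4/K$ plus eight times the sum of the profits of the marked arms. There are at most $2L$ such arms. Taking expectations gives

$$\mathrm{OPT}\le4/K+16Lr.$$

Let $\tau\le T$ be the length of the phase, which is a stopping time. Then

$$r\,\mathbb E\tau=\mathbb E\sum_{t\le\tau}r_{i_t}+\mathbb E\sum_{t\le\tau}(r-r_{i_t})\le\beta+1+2\sqrt{2TK\ln(2K)}.$$

Indeed, the first expectation is the expected profit collected. The second sum has nonnegative terms, so it can only grow if we let Exp3 run for all $T$ rounds.

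Gains in this phase are nonnegative, so its regret is at most $\mathrm{OPT}\cdot\mathbb E\tau\le4T/K+16Lr\,\mathbb E\tau$. The lemma follows because $T/K\le\beta$. ∎

### 2.5 Accuracy of the estimates

The scouting estimates are unbiased, since $\mathbb P(S\le\xi\le p)=A(p)$ and $\mathbb P(q\le\xi\le B)=D(q)$.

Because rounds are i.i.d., we may generate the scouting data, and $n$ sample bits for each node, in advance. Let $\mathcal E$ be the event that both of the following hold:

- For every node $I$ and every $1\le N\le n$, the mean of its first $N$ bits is within $w(N)$ of $z(I)$.
- At every leaf, $|\hat A-A|\le w(n)$ and $|\hat D-D|\le w(n)$.

By Hoeffding's inequality and a union bound, $\mathcal E$ fails with probability at most $(2Kn+2K)\cdot2T^{-2}=O(1/T)$.

**Lemma 4.** *On $\mathcal E$, whenever the indices are computed, every leaf $J$ satisfies*

$$|\bar U(J)-U(J)|\le10L\,w(M_J).$$

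*Proof.* Write $\delta=w(M_J)$. Since $z$ does not increase down the tree, induction gives $\bar z\ge z$. Thus $0\le\bar z(I)-z(I)\le2w(N_I)\le2\delta$ at every ancestor $I$ of $J$.

Along the path from the root to $J$, consider

$$X=(\bar F-F)(\bar G+G),\qquad Y=(\bar F+F)(\bar G-G).$$

Both vanish at the root, and

$$X+Y=2(\bar F\bar G-FG)=2(\bar z-z).\tag{3}$$

On passing to a left half, $|Y|$ does not increase, because both pairs satisfy (★). At the new node, (3) gives $|X|\le|Y|+4\delta$. For a right half, the roles of $X$ and $Y$ are exchanged. So $\max(|X|,|Y|)$ grows by at most $4\delta$ per step, and it is at most $4L\delta$ at $J$.

At $J$ we have

$$\bar U-U=(\hat A-A)\bar G+(\hat D-D)\bar F+A(\bar G-G)+D(\bar F-F).$$

The first two terms are each at most $w(n)\le\delta$ in absolute value. Since $A\le F$ and $D\le G$, the last two are bounded in absolute value by $|Y|$ and $|X|$. The total is at most $(2+8L)\delta\le10L\delta$. ∎

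### 2.6 Adding up the regret

Assume $\mathcal E$. Consider a round that chooses the leaf $J$ and offers $I\supseteq J$. By Lemma 4 and (2), the largest index is at least $\mathrm{OPT}$. Hence

$$\mathrm{OPT}\le\bar U(J)+10L\,w(M_J)\le U(J)+20L\,w(M_J)\le\Gamma(I)+|I|+20L\,w(M_J).$$

The terms $|I|$ sum to at most $\beta$, as in Section 2.3.

In a sampling round, $M_J=N_I$, and this counter then increases by one. Each node therefore contributes at most $\sum_{N=1}^n w(N)\le2\sqrt{n\ln T}$ to the sum of the terms $w(M_J)$. In the remaining rounds, $M_J=n$. The total regret of all rounds that use the index is thus at most

$$\beta+20L\sqrt{\ln T}\,\Big(4K\sqrt n+\frac{T}{\sqrt n}\Big).\tag{4}$$

Any round has regret at most $2$. So scouting and the initial samples add $O(n+K)$, and the failure of $\mathcal E$ adds $O(1)$ in expectation.

Finally,

$$K=\Theta(T^{1/3}),\qquad\beta=O(T^{2/3}L^{2/3}),\qquad K\sqrt n=O(T^{2/3}),\qquad T/\sqrt n\le T^{2/3}L^{1/6}.$$

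Both (4) and the bound in Lemma 3 are therefore $O(T^{2/3}L^{5/3})$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

### 3.1 A testing lemma

For an integrable function $h$ on $[0,1]^2$, define $\Gamma_h$ and $\Pi_h$ by integrating the realized gain and profit against $h$. They are linear in $h$ and bounded in absolute value by $\|h\|_1$.

**Lemma 5.** *Fix a feedback model and constants $\theta\in[0,1]$ and $c,C>0$. Let $\rho$ and $\rho\pm h_1,\dots,\rho\pm h_m$ be probability densities. Let $R_1,\dots,R_m$ be disjoint sets of price pairs, and let $\varepsilon>0$. Suppose that for every $k$:*

**(a)** *The function $\ell=\mathrm{OPT}_\rho-\Gamma_\rho-\theta\Pi_\rho$ is nonnegative everywhere and at least $c$ on $R_k$.*

**(b)** *We have $\|h_k\|_1\le\varepsilon$, and there are prices $x,y$, both optimal for $\rho$, with $\Gamma_{h_k}(x,x)-\Gamma_{h_k}(y,y)\ge c\varepsilon$.*

**(c)** *The one-round feedback laws $\mu$ under $\rho$ and $\mu_\pm$ under $\rho\pm h_k$ agree at prices outside $R_k$. At prices in $R_k$, they satisfy $\mathrm{KL}(\mu\|\mu_\pm)\le C\varepsilon^2$.*

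*Then any mechanism with nonnegative expected total profit on these densities has regret $\Omega(\min\{\varepsilon T,\ m/\varepsilon^2\})$ on one of them.*

*Proof.* On each of these densities, the budget constraint gives

$$\mathrm{Reg}\ge\mathbb E\sum_t\big(\mathrm{OPT}-\Gamma(p_t,q_t)-\theta\Pi(p_t,q_t)\big).\tag{5}$$

Let $T_k$ be the expected number of rounds with prices in $R_k$ under $\rho$. Fix $k$ minimizing $T_k$. By (a) and (5), $\mathrm{Reg}_\rho\ge cmT_k$. We are done unless

$$T_k\le\frac{c^2}{128C\varepsilon^2}.$$

In that case, (c) shows that the transcript laws $\mathbb P_\pm$ under $\rho\pm h_k$ are each within total variation $\sqrt{C\varepsilon^2T_k/2}\le c/16$ of the law under $\rho$. Hence $\mathrm{TV}(\mathbb P_+,\mathbb P_-)\le c/8$.

Put $V=\sum_t(\Gamma_{h_k}+\theta\Pi_{h_k})(p_t,q_t)$, so that $|V|\le2\varepsilon T$. Apply (5), using $x$ as a comparison price for $\rho+h_k$ and $y$ for $\rho-h_k$. By linearity and $\ell\ge0$,

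$$\mathrm{Reg}_{\rho+h_k}\ge T\,\Gamma_{h_k}(x,x)-\mathbb E_+V,\qquad \mathrm{Reg}_{\rho-h_k}\ge-T\,\Gamma_{h_k}(y,y)+\mathbb E_-V.$$

The two regrets therefore sum to at least $c\varepsilon T-4\varepsilon T\cdot c/8=c\varepsilon T/2$. ∎

### 3.2 Correlated values

Let $S$ be uniform on $[0,2/3]$, let $W$ be independent of $S$ and uniform on $[0,1/3]$, and put $B=S+W$. The density $\rho$ of $(S,B)$ equals $9/2$ on a parallelogram.

Let $m=\lceil T^{1/4}\rceil$, and split $[0.4,0.5)$ into equal half-open intervals $Q_1,\dots,Q_m$. Put

$$R_k=[0.2,0.3]\times Q_k,\qquad h_k(s,b)=\phi(s)\psi_k(b).$$

Here $\phi$ is $+1$ on the left half of $[0.2,0.3]$ and $-1$ on its right half. Similarly, $\psi_k$ is $+1$ on the upper half of $Q_k$ and $-1$ on its lower half. Both vanish elsewhere.

The parallelogram contains the square $[0.19,0.31]\times[0.39,0.51]$. So $\rho\pm h_k$ are probability densities bounded by $5.5$. We apply Lemma 5 with $\theta=1$ and $\varepsilon=\|h_k\|_1=0.01/m$.

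**(a)** Write $d=q-p$. Given $W$, trade occurs exactly when $q-W\le S\le p$. This has probability at most $\frac32(W-d)_+$. The gain and profit of a trade add up to $W+d$. Therefore

$$\Gamma_\rho(p,q)+\Pi_\rho(p,q)\le\tfrac32\,\mathbb E\big[(W+d)_+(W-d)_+\big]=\tfrac32\,\mathbb E(W^2-d^2)_+.$$

Equality holds when $p=q\in[1/3,2/3]$. All these prices are thus optimal, and $\mathrm{OPT}_\rho=\frac32\mathbb EW^2$. It follows that

$$\ell(p,q)\ge\tfrac32\,\mathbb E\min\{W^2,d^2\}\ge0.$$

On $R_k$ we have $d\ge0.1$, so $\ell\ge\frac32\cdot0.01\cdot\mathbb P(W\ge0.1)>0.01$.

**(b)** Let $x$ be the midpoint of $Q_k$. Within $R_k$, exactly the upper half trades at price $x$. There $h_k$ moves mass $\varepsilon/4$ to seller values lower by $0.05$. So $\Gamma_{h_k}(x,x)=\varepsilon/80$. At $y=0.6$, no point of $R_k$ trades, so $\Gamma_{h_k}(y,y)=0$.

**(c)** Two-bit feedback reveals which quadrant around $(p,q)$ contains $(S,B)$. If $(p,q)\notin R_k$, then $h_k$ integrates to zero over each quadrant, because one of its two factors does.

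If $(p,q)\in R_k$, each of the four probabilities changes by at most $\varepsilon$. Each quadrant also contains a square of side $0.01$ on which $\rho\pm h_k\ge1$. The divergence is therefore at most $4\varepsilon^2/10^{-4}$.

Lemma 5 gives regret $\Omega(\min\{T/m,\ m^3\})=\Omega(T^{3/4})$. This proves Theorem 2(1). ∎

### 3.3 Independent values

By the symmetry $(S,B,p,q)\mapsto(1-B,1-S,1-q,1-p)$, it suffices to treat the feedback $(S,\mathbf 1\{B\ge q\})$.

Let $6S$ be uniform on $[0,1]\cup[4,5]$. Independently, let $6B$ be uniform on $[1,2]\cup[5,6]$. Call each trader *low* or *high* according to the component containing their value. The joint density $\rho$ equals $9$ on its support.

Take $m=1$, $\theta=0$, $\varepsilon=T^{-1/3}$, and $R_1=\{(p,q):q\ge11/12\}$. Put

$$h_1(s,b)=\varepsilon\rho(s,b)\psi(b),$$

where $\psi$ is $-1$ on $[22/24,23/24)$, $+1$ on $[23/24,1]$, and zero elsewhere. Then $\|h_1\|_1=\varepsilon/4$. The densities $\rho\pm h_1$ are products with the same seller marginal as $\rho$. They are bounded by $10$ once $\varepsilon\le1/9$.

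**(a)** At given prices, let $u$ be the fraction of high sellers who accept, and $v$ the fraction of low buyers who accept. Trades involving a low seller or a high buyer have nonnegative gain. Letting all such traders accept can therefore only increase $\Gamma_\rho$. A high seller and a low buyer have $6(B-S)\le-2$. Summing over the four pairs of types,

$$
\begin{aligned}
24\,\Gamma_\rho&\le5+\frac{u(3-u)}2+\frac{v(3-v)}2-2uv\\
&=6-\tfrac12\big[(1-u-v)^2+(1-u)(1-v)+uv\big]\le6.
\end{aligned}
$$

Equality holds at $p=q=1/6$ and at $p=q=5/6$. So both prices are optimal, $\mathrm{OPT}_\rho=1/4$, and $\ell\ge0$. On $R_1$,

$$\Gamma_\rho\le\mathbb P(B\ge11/12)\,\mathbb E(1-S)=7/48,$$

so $\ell\ge5/48$ there.

**(b)** The perturbation moves buyer mass $\varepsilon/8$ upward by $1/24$. Thus $\Gamma_{h_1}(x,x)=\varepsilon\,\mathbb P(S\le x)/192$ for $x\le5/6$. The values at $5/6$ and $1/6$ differ by $\varepsilon/384$.

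**(c)** Outside $R_1$, the probability $\mathbb P(B\ge q)$ is unchanged. By independence, so is the feedback law. Inside $R_1$, the divergence is at most

$$\mathrm{KL}(\rho\,\|\,\rho\pm h_1)\le\int\frac{h_1^2}{\rho\pm h_1}\le\frac{\varepsilon^2}{4(1-\varepsilon)}\le\varepsilon^2.$$

Lemma 5 gives regret $\Omega(\min\{\varepsilon T,\ \varepsilon^{-2}\})=\Omega(T^{2/3})$. This proves Theorem 2(2). ∎
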